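\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\rate}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\dimi}{dim_I}
\DeclareMathOperator{\udimi}{\overline{dim}_I}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Packing dimension and lossless analog compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

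\begin{abstract}
We determine the optimal rate of almost lossless compression with a Lipschitz decoder for every stationary ergodic real-valued source. This solves a problem left open by Wu and Verd\'u. The rate is a packing dimension per symbol. For memoryless sources we give a variational formula for it, and we show that it need not be R\'enyi's information dimension.
\end{abstract}

\maketitle

\section{Introduction}

A stationary ergodic source with a finite alphabet can be compressed, with small probability of error, at every rate above its entropy and at no rate below it. We prove a corresponding theorem for sources taking real values. The setting is that of Wu and Verd\'u \cite{WuVerdu2010,WuVerdu2012}: an encoder maps $n$ consecutive symbols to $\lfloor Rn\rfloor$ real numbers, and a decoder has to recover the symbols exactly with probability at least $1-\eps$. The decoder is required to be Lipschitz, which rules out codes based on interlacing digits and makes the reconstruction robust to noise. The problem is to find the infimum $\rate(\eps)$ of the rates $R$ at which this can be done.

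For memoryless sources, Wu and Verd\'u showed that $\rate(\eps)$ is at least the upper information dimension of a single symbol. They proved equality for mixtures of discrete and absolutely continuous distributions and for certain self-similar distributions. The value for a general singular distribution was left open. For sources with memory they gave a lower bound in terms of the information dimensions of long blocks \cite[Remark 4]{WuVerdu2012}, and Geiger and Koch \cite[\S VI]{GeigerKoch2019} pointed out that no matching achievability result was available. Gutman and \'Spiewak \cite{GutmanSpiewak2020} obtained bounds in terms of rate-distortion and mean dimensions, for sources in $[0,1]$ and decoders whose Lipschitz constant does not depend on $n$.

Our main result, Theorem \ref{thm:main}, states that for every stationary ergodic source and every $0<\eps<1$,
\begin{equation*}
  \rate(\eps)=\lim_{n\to\infty}\frac1n\int\udimloc(\mu_n,x)\,d\mu_n(x),
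\end{equation*}
where $\mu_n$ is the distribution of $n$ consecutive symbols and $\udimloc$ is the upper local dimension. No moment, entropy or mixing condition is needed. Since upper local dimensions describe the packing dimensions of a measure, we call this limit the packing dimension rate. Theorem \ref{thm:uniform} shows that, for bounded sources, every larger rate is achieved with bounded codewords and a Lipschitz constant independent of $n$, simultaneously in all normalized $\ell^p$ norms.

The rest of the article examines how this answer relates to information dimension. For memoryless sources, Theorem \ref{thm:profile} expresses the rate as a maximum over functions of one symbol. The rate equals the information dimension if the local dimension exists almost everywhere, or exists in measure with a very mild speed of convergence, and we show that this speed is sharp. Without such an assumption the equality fails as badly as it can: a memoryless source of information dimension zero may admit no compression at all. Wu and Verd\'u also studied linear encoders with continuous decoders. We do not determine the optimal rate for those, but the last section shows that it is not the information dimension in general either.

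\section{Local dimension and Lipschitz codes}

Logarithms are to base $2$, and $|\cdot|$ is the maximum norm. For an integer $k\ge0$, the half-open dyadic cubes of side length $2^{-k}$ are said to be of \emph{generation} $k$, and the one containing $x$ is denoted by $Q_k(x)$. If $\mu$ is a Borel probability measure on $\R^n$ and $k\ge1$, we write
\begin{equation*}
  \ell_k(\mu,x)=-\frac{\log\mu(Q_k(x))}{k}\qquad\text{and}\qquad
  \udimloc(\mu,x)=\limsup_{k\to\infty}\ell_k(\mu,x).
\end{equation*}
The latter is the \emph{upper local dimension} of $\mu$ at $x$. If the limit exists, it is the \emph{local dimension}. The cubes $Q$ of generation $k$ with $\mu(Q)<k^{-2}\mu(3Q)$ have total measure at most $3^nk^{-2}$. Hence, by the Borel--Cantelli lemma, the usual definitions with balls give the same values at $\mu$-almost every point. The essential supremum and infimum of $\udimloc(\mu,\cdot)$ are the upper and lower packing dimensions of $\mu$; see \cite[\S 10.1]{Falconer1997}.

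We begin with a form of Barron's lemma on code lengths \cite{Barron1985}.

\begin{lemma} \label{thm:comparison}
  If $\mu$ and $\nu$ are Borel probability measures on $\R^n$, then
  \begin{equation*}
    \udimloc(\mu,x)\le\udimloc(\nu,x)
  \end{equation*}
  for $\mu$-almost all $x$. In particular, $\udimloc(\mu,x)\le n$ for $\mu$-almost all $x$.
\end{lemma}

\begin{proof}
  The cubes $Q$ of generation $k$ with $\mu(Q)<k^{-2}\nu(Q)$ have total $\mu$-measure at most $k^{-2}$. Therefore, for $\mu$-almost every $x$, we have $\mu(Q_k(x))\ge k^{-2}\nu(Q_k(x))$ for all large $k$. This gives the first claim, and the second follows by taking $\nu$ to be the standard Gaussian measure.
\end{proof}

The next lemma supplies the codes. It says that a set of upper Minkowski dimension less than $m$ lies in a Lipschitz image of $[0,1]^m$.

\begin{lemma} \label{thm:coding}
  Let $m\in\N$ and $0\le s<m$. Suppose that a non-empty Borel set $S\subset\R^n$ meets at most $C2^{ks}$ cubes of generation $k$ for every $k\ge0$. Then there are a Borel map $f\colon S\to[0,1]^m$ and a Lipschitz map $g\colon\R^m\to\R^n$ such that $g(f(x))=x$ for all $x\in S$.
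\end{lemma}

\begin{proof}
  Fix $s<t<m$ and let $\QQ_k$ be the family of cubes of generation $k$ which meet $S$. Order $\QQ_0$ and the children of each cube arbitrarily. This induces a lexicographic order $\prec$ on every $\QQ_k$. For $x\in S$, set
  \begin{equation*}
    \varphi(x)=\sum_{k=0}^\infty2^{-kt}\,\#\{Q\in\QQ_k:Q\prec Q_k(x)\}.
  \end{equation*}
  As $t>s$, this is a Borel function with values in $[0,M)$ for some $M<\infty$.

  Let $x,y\in S$ be distinct and let $k$ be the first generation for which $Q_k(x)\ne Q_k(y)$, say $Q_k(x)\prec Q_k(y)$. Then $Q_j(x)\prec Q_j(y)$ for all $j\ge k$, so $\varphi(y)-\varphi(x)\ge2^{-kt}$. On the other hand, $|x-y|\le C_12^{-k}$, where $C_1=\max\{2,\diam(S)\}<\infty$. Thus
  \begin{equation} \label{eq:coding1}
    |x-y|\le C_1|\varphi(x)-\varphi(y)|^{1/t}.
  \end{equation}

  Next put $\lambda=2^{-m/t}<\tfrac12$. Given $u\in[0,1)$, split its binary digits into consecutive groups $e_1,e_2,\ldots\in\{0,1\}^m$ and let
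  \begin{equation*}
    \psi(u)=(1-\lambda)\sum_{j=1}^\infty\lambda^{j-1}e_j\in[0,1]^m.
  \end{equation*}
  If $u$ and $v$ first differ in the $j$th group, then $|u-v|\le2^{-m(j-1)}=\lambda^{t(j-1)}$ and
  \begin{equation} \label{eq:coding2}
    |\psi(u)-\psi(v)|\ge(1-\lambda)\lambda^{j-1}-\lambda^j\ge(1-2\lambda)|u-v|^{1/t}.
  \end{equation}
  By \eqref{eq:coding1} and \eqref{eq:coding2}, the Borel map $f=\psi(\varphi/M)$ is injective and its inverse is Lipschitz on $f(S)$. Extending each coordinate of the inverse to a Lipschitz function on $\R^m$ gives $g$.
\end{proof}

The existence of $g$ also follows from a theorem of Balka and Keleti \cite{BalkaKeleti2024}, by which a compact metric space can be mapped by a Lipschitz map onto any compact metric space whose upper Minkowski dimension is less than the Hausdorff dimension of the first. Placing summable weights on the cubes of all generations is the device used by Falconer, Fraser, and K\"aenm\"aki \cite[Theorem 2.1]{FalconerFraserKaenmaki2023} to turn covering numbers into uniform lower bounds on mass.

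An \emph{$m$-code} on $\R^n$ consists of a Borel map $f\colon\R^n\to\R^m$, the \emph{encoder}, and a Lipschitz map $g\colon\R^m\to\R^n$, the \emph{decoder}. Its \emph{success probability} under $\mu$ is $\mu(\{x:g(f(x))=x\})$. Let $P_m(\mu)$ be the supremum of the success probabilities of all $m$-codes. By the theorems of Lusin and Tietze, the supremum is unchanged if the encoder is required to be continuous.

\begin{theorem} \label{thm:one-shot}
  If $\mu$ is a Borel probability measure on $\R^n$ and $m\in\N$, then
  \begin{equation*}
    \mu(\{x:\udimloc(\mu,x)<m\})\le P_m(\mu)\le\mu(\{x:\udimloc(\mu,x)\le m\}).
  \end{equation*}
  The first inequality remains true if encoders must take values in $[0,1]^m$.
\end{theorem}

\begin{proof}
  The Borel sets
  \begin{equation*}
    S_j=\{x:\mu(Q_k(x))\ge j^{-1}2^{-k(m-1/j)}\text{ for all }k\ge0\},\qquad j\in\N,
  \end{equation*}
  increase to $\{x:\udimloc(\mu,x)<m\}$. Since $\mu$ has total mass one, $S_j$ meets at most $j2^{k(m-1/j)}$ cubes of generation $k$. Applying Lemma \ref{thm:coding} and setting $f=0$ outside $S_j$, we get $P_m(\mu)\ge\mu(S_j)$. The first inequality follows by letting $j\to\infty$.

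  For the second, let $g\colon\R^m\to\R^n$ be Lipschitz and let $M\in\N$. The set $A=g([-M,M]^m)$ meets at most $C2^{km}$ cubes of generation $k$, with $C$ independent of $k$. Those among them which satisfy $\mu(Q)<k^{-2}2^{-km}$ have total measure at most $Ck^{-2}$. By the Borel--Cantelli lemma, $\udimloc(\mu,x)\le m$ for $\mu$-almost all $x\in A$, and hence for $\mu$-almost all $x\in g(\R^m)$. Every correctly decoded point belongs to $g(\R^m)$, so the proof is finished.
\end{proof}

The second inequality is a pointwise version of the converse of Wu and Verd\'u \cite[Theorem 5]{WuVerdu2012}, which is stated in terms of Minkowski dimensions of sets of large measure.

\section{Packing dimension rate}

A \emph{stationary source} is a Borel probability measure $\PP$ on $\R^\N$ which is invariant under the left shift $\sigma$. Let $\mu_n$ be the distribution of the first $n$ coordinates. For $0<\eps<1$, the \emph{Lipschitz compression rate} of the source is
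\begin{align*}
  \rate(\eps)=\inf\{R>0:\;&\text{for all large $n$ there is an $\lfloor Rn\rfloor$-code on $\R^n$}\\
  &\text{with success probability at least $1-\eps$ under $\mu_n$}\}.
\end{align*}
For $x\in\R^\N$, write $d_n(x)=\udimloc(\mu_n,(x_1,\ldots,x_n))$. We define the \emph{packing dimension rate} of the source by
\begin{equation*}
  D(\PP)=\inf_{n\in\N}\frac1n\int d_n\,d\PP.
\end{equation*}
By Lemma \ref{thm:comparison}, it lies in $[0,1]$.

\begin{theorem} \label{thm:main}
  Let $\PP$ be a stationary source. Then $d_n/n$ converges almost surely and in $L^1(\PP)$ to a shift invariant function $\Delta$ with $\int\Delta\,d\PP=D(\PP)$, and
  \begin{equation} \label{eq:quantile}
    \inf\{R\ge0:\PP(\Delta>R)\le\eps\}\le\rate(\eps)\le\inf\{R\ge0:\PP(\Delta>R)<\eps\}
  \end{equation}
  for all $0<\eps<1$. If $\PP$ is ergodic, then
  \begin{equation*}
    \rate(\eps)=D(\PP)
  \end{equation*}
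  for all $0<\eps<1$. In this case $P_{\lfloor Rn\rfloor}(\mu_n)$ tends to one if $R>D(\PP)$ and to zero if $0<R<D(\PP)$.
\end{theorem}

\begin{proof}
  A dyadic cube in $\R^{n+m}$ is a product of dyadic cubes of the same generation, so
  \begin{equation*}
    \ell_k(\mu_n\times\mu_m,(y,z))=\ell_k(\mu_n,y)+\ell_k(\mu_m,z).
  \end{equation*}
  Lemma \ref{thm:comparison}, applied with $\mu=\mu_{n+m}$ and $\nu=\mu_n\times\mu_m$, therefore yields
  \begin{equation*}
    d_{n+m}\le d_n+d_m\circ\sigma^n
  \end{equation*}
  almost surely. It also gives $0\le d_n\le n$ almost surely. The first claim is now Kingman's subadditive ergodic theorem \cite{Kingman1968}.

  Let $R>0$. By Theorem \ref{thm:one-shot} and Fatou's lemma,
  \begin{equation} \label{eq:sandwich}
    \PP(\Delta<R)\le\liminf_{n\to\infty}P_{\lfloor Rn\rfloor}(\mu_n)\le\limsup_{n\to\infty}P_{\lfloor Rn\rfloor}(\mu_n)\le\PP(\Delta\le R).
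  \end{equation}
  If $R$ belongs to the set defining $\rate(\eps)$, the last inequality gives $\PP(\Delta>R)\le\eps$. Conversely, if $\PP(\Delta>R')<\eps$ and $R>R'$, the first inequality gives $P_{\lfloor Rn\rfloor}(\mu_n)>1-\eps$ for all large $n$, so $\rate(\eps)\le R$. This proves \eqref{eq:quantile}. For an ergodic source, $\Delta=D(\PP)$ almost surely, and the remaining claims follow from \eqref{eq:quantile} and \eqref{eq:sandwich}.
\end{proof}

The two bounds in \eqref{eq:quantile} coincide for all but countably many $\eps$. Apart from these values, the theorem thus determines the rate of every stationary source.

So far the Lipschitz constant has been allowed to grow with the block length. Following Gutman and \'Spiewak \cite{GutmanSpiewak2020}, we now confine both symbols and codewords to $[0,1]$ and ask for a fixed constant. For $w\in\R^k$ and $1\le p<\infty$, we use the normalized norms $\|w\|_p=(k^{-1}\sum_i|w_i|^p)^{1/p}$, together with $\|w\|_\infty=|w|$. The stronger requirement turns out to cost nothing in rate.

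\begin{theorem} \label{thm:uniform}
  Let $\PP$ be a stationary ergodic source on $[0,1]^\N$ and let $R>D(\PP)$. Then there is $L<\infty$ with the following property. For all large $n$ there are a Borel map $f_n\colon[0,1]^n\to[0,1]^{\lfloor Rn\rfloor}$ and a map $g_n\colon[0,1]^{\lfloor Rn\rfloor}\to[0,1]^n$ such that
  \begin{equation*}
    \|g_n(w)-g_n(w')\|_p\le L\|w-w'\|_p
  \end{equation*}
  for all $w,w'$ and $1\le p\le\infty$, and $\mu_n(\{x:g_n(f_n(x))=x\})\to1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
  Write $D=D(\PP)$ and $\delta=(R-D)/5$. By Theorems \ref{thm:one-shot} and \ref{thm:main}, there are integers $b\ge8/\delta$ and $1\le m\le(D+2\delta)b$, a Borel map $f\colon[0,1]^b\to[0,1]^m$, and a Lipschitz map $g$ such that the set $S$ of points fixed by $g\circ f$ has $\mu_b(S)>1-\delta$. Truncating its coordinates, we may assume that $g$ takes values in $[0,1]^b$. Let $L_0\ge1$ be a Lipschitz constant for $g$ in the maximum norms.

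  Let $n$ be large and put $k=\lfloor Rn\rfloor$, $q=\lfloor n/b\rfloor-1$, and $t=\lceil\delta n\rceil$. A \emph{pattern} is a pair $\pi=(a,B)$, where $a\in\{0,\ldots,b-1\}$ and $B\subset\{0,\ldots,q-1\}$ satisfies $\#B\le\delta n/b$. Its \emph{blocks} are the sets $\{a+ib+1,\ldots,a+(i+1)b\}$ with $0\le i<q$, and those with $i\notin B$ are \emph{good}. The pattern \emph{fits} $x\in[0,1]^n$ if the restriction of $x$ to each good block belongs to $S$. By the ergodic theorem, with probability tending to one there are at most $\delta n$ indices $0\le j\le n-b$ with $(x_{j+1},\ldots,x_{j+b})\notin S$. Some residue class modulo $b$ then contains at most $\delta n/b$ of them, so some pattern fits $x$.

  We label the patterns using the Gilbert--Varshamov argument. By Hoeffding's inequality, a $\|\cdot\|_1$-ball of radius $\tfrac14$ in $\{0,1\}^t$ has at most $2^te^{-t/8}$ points. A maximal $\tfrac14$-separated subset of $\{0,1\}^t$ therefore has at least $e^{t/8}$ points. There are at most $b2^q\le b2^{\delta n/8}\le e^{t/8}$ patterns when $n$ is large. We can thus choose $u_\pi\in\{0,1\}^t$ so that $\|u_\pi-u_{\pi'}\|_1\ge\tfrac14$ whenever $\pi\ne\pi'$.

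  To encode $x$, take the first pattern $\pi$, in some fixed order, which fits $x$, and let $f_n(x)=(u_\pi,y,z)$. Here $y\in[0,1]^{qm}$ lists the values of $f$ on the $q$ blocks, and $z$ lists the coordinates of $x$ outside the good blocks, followed by enough zeros to make the total length $k$. This is possible for large $n$, since the length before adding zeros is at most
  \begin{equation*}
    t+qm+\delta n+2b\le(D+4\delta)n+2b+1\le k.
  \end{equation*}
  If no pattern fits $x$, let $f_n(x)=0$.

  For a pattern $\pi$ and $w=(u,y,z)\in[0,1]^k$, define $G_\pi(w)\in[0,1]^n$ by filling each good block with the value of $g$ at the corresponding part of $y$, and the other coordinates, in order, with the first entries of $z$. No coordinate of $w$ is used twice. Hence, for $p<\infty$,
  \begin{equation*}
    n\|G_\pi(w)-G_\pi(w')\|_p^p\le bL_0^pk\|w-w'\|_p^p,
  \end{equation*}
  and so $G_\pi$ has Lipschitz constant at most $L_1=L_0\max\{1,bR\}$ for every $1\le p\le\infty$. Set
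  \begin{equation*}
    \chi_\pi(u)=\max\{0,1-8\|u-u_\pi\|_1\}\qquad\text{and}\qquad g_n(w)=\sum_\pi\chi_\pi(u)G_\pi(w).
  \end{equation*}
  For each $u$, at most one of the numbers $\chi_\pi(u)$ is non-zero. It follows that $g_n$ takes values in $[0,1]^n$ and that $g_n(f_n(x))=x$ whenever some pattern fits $x$. Moreover, for $w'=(u',y',z')$,
  \begin{align*}
    \|g_n(w)-g_n(w')\|_p&\le\sum_\pi\chi_\pi(u)\|G_\pi(w)-G_\pi(w')\|_p+\sum_\pi|\chi_\pi(u)-\chi_\pi(u')|\\
    &\le L_1\|w-w'\|_p+16\|u-u'\|_1.
  \end{align*}
  As $\|u-u'\|_1\le(k/t)\|w-w'\|_1\le(R/\delta)\|w-w'\|_p$, we may take $L=L_1+16R/\delta$.
\end{proof}

A Lipschitz map on a cube extends to the whole space, so Theorem \ref{thm:main} also supplies the converse in this setting. For an ergodic source, the rate with Borel encoders and $L$-Lipschitz decoders studied in \cite{GutmanSpiewak2020} therefore decreases to $D(\PP)$ as $L\to\infty$, for every $1\le p\le\infty$ and $0<\eps<1$.

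\section{Memoryless sources}

A source is \emph{memoryless} if $\PP=\mu^\N$ for a Borel probability measure $\mu$ on $\R$. We then write $D(\mu)=D(\mu^\N)$ and $\ell_k=\ell_k(\mu,\cdot)$. By Lemma \ref{thm:comparison}, after setting the functions $\ell_k$ to zero on a Borel null set, we may assume that they are finite and that $\limsup_k\ell_k\le1$ everywhere. Almost surely,
\begin{equation} \label{eq:memoryless}
  d_n(x)=\limsup_{k\to\infty}\sum_{i=1}^n\ell_k(x_i),
\end{equation}
and we use this version of $d_n$ from now on. Independence gives a converse at every block length.

\begin{proposition} \label{thm:exponential}
  If $\mu$ is a Borel probability measure on $\R$ and $m,n\in\N$ satisfy $m\le nD(\mu)$, then
  \begin{equation*}
    P_m(\mu^n)\le\exp\bigl(-2n(D(\mu)-m/n)^2\bigr).
  \end{equation*}
\end{proposition}

\begin{proof}
  Changing one coordinate changes \eqref{eq:memoryless} by at most one. The bounded differences inequality \cite{McDiarmid1989} thus gives $\PP(d_n\le\int d_n\,d\PP-t)\le\exp(-2t^2/n)$ for all $t\ge0$. Since $\int d_n\,d\PP\ge nD(\mu)$, the claim follows from Theorem \ref{thm:one-shot}.
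\end{proof}

The upper limit in \eqref{eq:memoryless} is taken after summing. What matters, then, is how large the functions $\ell_k$ can be at many independent points and at one common scale. We call a Borel function $h\colon\R\to[0,1]$ a \emph{profile} of $\mu$ if
\begin{equation*}
  \liminf_{k\to\infty}\max_{1\le i\le n}|\ell_k(x_i)-h(x_i)|=0
\end{equation*}
for every $n\in\N$ and $\mu^n$-almost every $(x_1,\ldots,x_n)$. Any almost everywhere limit of a subsequence of $(\ell_k)$ is a profile. There may be others, because the scales are allowed to depend on the points.

\begin{theorem} \label{thm:profile}
  If $\mu$ is a Borel probability measure on $\R$, then
  \begin{equation*}
    D(\mu)=\max\biggl\{\int h\,d\mu:h\text{ is a profile of }\mu\biggr\}.
  \end{equation*}
\end{theorem}

\begin{proof}
  If $h$ is a profile, then $d_n(x)\ge\sum_{i=1}^nh(x_i)$ almost surely, so $D(\mu)\ge\int h\,d\mu$. It remains to construct a profile whose integral is at least $D(\mu)$.

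  The metric $\varrho(s,t)=\sum_i2^{-i}\min\{1,|s_i-t_i|\}$ induces the product topology on $\R^\N$. For $x\in\R^\N$ and $t\in[0,1]^\N$, let
  \begin{equation*}
    F(x,t)=\liminf_{k\to\infty}\varrho\bigl(t,(\ell_k(x_i))_{i\in\N}\bigr).
  \end{equation*}
  This function is bounded and Borel, and it is $1$-Lipschitz in $t$. The set $C(x)=\{t:F(x,t)=0\}$ is the compact set of cluster points of $(\ell_k(x_i))_{i\in\N}$ as $k\to\infty$. By a diagonal argument, it is non-empty and the maximum of $t_1+\cdots+t_n$ over $C(x)$ is $d_n(x)$. A Borel set with non-empty compact sections admits a Borel selection \cite[Theorem 18.18]{Kechris1995}, so a maximizer $t(x)$ can be chosen as a Borel function of $x$.

  Let $\lambda_n$ be the distribution of the sequence of pairs $(x_i,t_i(x))_{i\in\N}$ under $\mu^\N$, averaged over all permutations of the first $n$ pairs. The relation $t\in C(x)$ is preserved by these permutations. Hence $\lambda_n$ has $x$-marginal $\mu^\N$ and satisfies
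  \begin{equation} \label{eq:profile}
    \int F\,d\lambda_n=0\qquad\text{and}\qquad\int t_1\,d\lambda_n=\frac1n\int d_n\,d\mu^\N\ge D(\mu).
  \end{equation}
  The sequence $(\lambda_n)$ is tight. Let $\lambda$ be a weak limit of a subsequence. It has $x$-marginal $\mu^\N$, it is invariant under all finite permutations of the pairs, and $\int t_1\,d\lambda\ge D(\mu)$.

  We claim that also $\int F\,d\lambda=0$. Since $F$ is Lipschitz in $t$, it is a uniform limit of finite sums $\sum_jF(x,t^j)\chi_j(t)$, where $(\chi_j)$ is a continuous partition of unity on $[0,1]^\N$. Each function $F(\cdot,t^j)$ can be approximated in $L^1(\mu^\N)$ by bounded continuous functions. Consequently, integration of $F$ is weakly continuous on the set of measures with $x$-marginal $\mu^\N$, and the claim follows from \eqref{eq:profile}.

  By de Finetti's theorem \cite{HewittSavage1955}, $\lambda$ is a mixture of measures $\eta^\N$, where $\eta$ ranges over probability measures on $\R\times[0,1]$. Almost every $\eta$ in the mixture satisfies $\int F\,d\eta^\N=0$ and, by the law of large numbers, has first marginal $\mu$. Choose such an $\eta$ whose second coordinate has mean at least $D(\mu)$. Let $\eta_y$ be the conditional distribution of the second coordinate given that the first is $y$, and put
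  \begin{equation*}
    h(y)=\max\spt(\eta_y).
  \end{equation*}
  Then $h$ is Borel and $\int h\,d\mu\ge D(\mu)$. For $\mu^\N$-almost every $x$, the closed set $C(x)$ has full measure under $\prod_i\eta_{x_i}$. It therefore contains the support of this measure, and in particular the point $(h(x_i))_{i\in\N}$. Thus $h$ is a profile.
\end{proof}

Profiles are close in spirit to the notion of shattering in Talagrand's study of the Glivenko--Cantelli problem \cite{Talagrand1987}. Indeed, \eqref{eq:memoryless} shows that the compression rate is governed by the law of large numbers taken uniformly over the scales.

\section{Information dimension}

Let $\mu$ be a Borel probability measure on $\R^n$ for which
\begin{equation} \label{eq:finite-entropy}
  H_0(\mu)=-\int\log\mu(Q_0(x))\,d\mu(x)<\infty.
\end{equation}
The \emph{upper information dimension} of $\mu$, introduced by R\'enyi \cite{Renyi1959}, is
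\begin{equation*}
  \udimi(\mu)=\limsup_{k\to\infty}\int\ell_k(\mu,x)\,d\mu(x).
\end{equation*}
When the limit exists, it is the \emph{information dimension} $\dimi(\mu)$. A unit cube contains $2^{kn}$ cubes of generation $k$, so the set where $\mu(Q_k(x))<2^{-kn-t}\mu(Q_0(x))$ has measure at most $2^{-t}$. Integrating over $t\ge0$ gives
\begin{equation} \label{eq:truncation}
  \int\max\{0,\ell_k(\mu,x)-n\}\,d\mu(x)\le\frac{H_0(\mu)+2}{k}.
\end{equation}
We may therefore replace $\ell_k$ by $\min\{\ell_k,n\}$ in these definitions.

\begin{proposition} \label{thm:information}
  Let $\PP$ be a stationary ergodic source with $H_0(\mu_1)<\infty$, and let $0<\eps<1$. Then $\rate(\eps)\ge\limsup_{n\to\infty}\udimi(\mu_n)/n$. If the local dimension of each $\mu_n$ exists almost everywhere, then
  \begin{equation*}
    \rate(\eps)=\lim_{n\to\infty}\frac{\dimi(\mu_n)}{n}.
  \end{equation*}
\end{proposition}

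\begin{proof}
  By subadditivity of entropy, each $\mu_n$ satisfies \eqref{eq:finite-entropy}. Fatou's lemma and \eqref{eq:truncation} give $\udimi(\mu_n)\le\int d_n\,d\PP$. If the local dimension exists almost everywhere, dominated convergence gives $\dimi(\mu_n)=\int d_n\,d\PP$. Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

The lower bound in \cite[Remark 4]{WuVerdu2012} has an additional term $-\eps$. Proposition \ref{thm:information} removes this term for ergodic sources and provides matching codes whenever local dimensions exist. For a memoryless source, it is enough that the local dimension of $\mu$ exists almost everywhere. By Feng and Hu \cite{FengHu2009}, this holds for every self-similar measure, with arbitrary overlaps. Convergence in measure also suffices, provided that it is not extremely slow.

\begin{proposition} \label{thm:speed}
  Let $\mu$ be a Borel probability measure on $\R$ satisfying \eqref{eq:finite-entropy}, and suppose that $\ell_k\to\ell$ in measure. If for every $\eta>0$ there is $c>0$ such that
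  \begin{equation} \label{eq:speed}
    \mu(\{x:\ell_k(x)>\ell(x)+\eta\})\le(\log k)^{-c}
  \end{equation}
  for all large $k$, then $D(\mu)=\dimi(\mu)=\int\ell\,d\mu$.
\end{proposition}

\begin{proof}
  A subsequence of $(\ell_k)$ converges to $\ell$ almost everywhere. We may thus take $\ell$ to be a profile, and $D(\mu)\ge\int\ell\,d\mu$. By \eqref{eq:truncation}, $\dimi(\mu)=\int\ell\,d\mu$.

  Fix $\eta>0$ and let $k_j=\lceil(1+\eta)^j\rceil$. As $k\ell_k$ is non-decreasing in $k$, we have $\ell_k\le(k_j/k_{j-1})\ell_{k_j}$ for $k_{j-1}\le k\le k_j$. Hence
  \begin{equation*}
    d_n(x)\le(1+\eta)\limsup_{j\to\infty}\sum_{i=1}^n\ell_{k_j}(x_i).
  \end{equation*}
  By \eqref{eq:speed}, the sets $A_j=\{\ell_{k_j}>\ell+\eta\}$ satisfy $\mu(A_j)\le Cj^{-c}$ for some constant $C$. Fix an integer $N>1/c$. The probability that at least $N$ of the points $x_1,\ldots,x_n$ lie in $A_j$ is at most $(Cn)^Nj^{-cN}$, which is summable in $j$. Almost surely, this happens for only finitely many $j$. Recalling that $\limsup_k\ell_k\le1$, we obtain
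  \begin{equation*}
    d_n(x)\le(1+\eta)\biggl(\sum_{i=1}^n\ell(x_i)+\eta n+N\biggr)
  \end{equation*}
  almost surely. Since $N$ does not depend on $n$, it follows that $D(\mu)\le(1+\eta)(\int\ell\,d\mu+\eta)$. Letting $\eta\downarrow0$ finishes the proof.
\end{proof}

We next show that the constant $c$ in \eqref{eq:speed} cannot be replaced by any sequence tending to zero. The same construction shows that $D(\mu)$ is not the packing dimension of $\mu$.

\begin{example} \label{ex:bursts}
  Let $(c_k)$ be a sequence of positive numbers tending to zero. We construct a measure $\mu$ on $[0,1)$ with
  \begin{equation*}
    \dimi(\mu)=0\qquad\text{and}\qquad D(\mu)=1,
  \end{equation*}
  such that $\mu(\{\ell_k>\eta\})\le(\log k)^{-c_k}$ for every $\eta>0$ and all large $k$.

  Let $(p_j)$ be a sequence tending to zero with $1/(4j)\le p_j\le\tfrac12$, to be specified below. Put $k_0=0$ and $k_j=j!$ for $j\ge1$, and call the binary digits in positions $k_{j-1}+1,\ldots,k_j$ the $j$th block. Choose the blocks independently. With probability $p_j$ the $j$th block consists of independent fair bits, and otherwise it consists of zeros. Let $\mu$ be the distribution of the resulting number. Almost surely there are infinitely many zeros, so the measure of a dyadic interval is the probability of the corresponding initial digits.

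  Suppose that $j\ge3$, $k_{j-1}<k\le k_j$, and the blocks $j-1$ and $j$ of $x$ vanish. Then $\mu(Q_k(x))\ge\tfrac142^{-k_{j-2}}p_1\cdots p_{j-2}$, so
  \begin{equation*}
    \ell_k(x)\le\frac{2+k_{j-2}+j\log(4j)}{k_{j-1}}.
  \end{equation*}
  The right-hand side tends to zero. Therefore, for every $\eta>0$ and all large $j$,
  \begin{equation} \label{eq:bursts}
    \mu(\{\ell_k>\eta\})\le p_{j-1}+p_j\qquad\text{whenever }k_{j-1}<k\le k_j.
  \end{equation}
  In particular, $\ell_k\to0$ in measure and $\dimi(\mu)=0$.

  On the other hand, if $j\ge2$ and the $j$th block of $x$ does not vanish, then $\mu(Q_{k_j}(x))\le2^{-(k_j-k_{j-1})}$ and $\ell_{k_j}(x)\ge1-1/j$. Given $n$ independent points, the events that none of their $j$th blocks vanishes are independent and have probabilities at least $(p_j/2)^n$. If $\sum_jp_j^n=\infty$, then almost surely infinitely many of them occur. If this holds for every $n$, the constant function $1$ is a profile and $D(\mu)=1$.

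  Now choose $p_j=\tfrac14j^{-\gamma_j}$, where
  \begin{equation*}
    \gamma_j=\min\Bigl\{1,\max\Bigl\{(\log(j+1))^{-1/2},\,2\sup_{k>k_{j-1}}c_k\Bigr\}\Bigr\}.
  \end{equation*}
  Then $p_j\to0$ and $\gamma_j\downarrow0$, so $\sum_jp_j^n=\infty$ for all $n$. For large $j$ and $k_{j-1}<k\le k_j$, we have $\gamma_{j-1}\ge\gamma_j\ge2c_k$ and $\log k\le j^2$. Hence $p_{j-1}+p_j\le j^{-2c_k}\le(\log k)^{-c_k}$, and $\mu$ has all the required properties.

  If we choose $p_j=1/(2j)$ instead, then $\sum_jp_j=\infty$, so $\udimloc(\mu,x)=1$ almost everywhere and both packing dimensions of $\mu$ are one. But now \eqref{eq:bursts} gives \eqref{eq:speed} with $\ell=0$ and $c=\tfrac14$, so $D(\mu)=0$.
\end{example}

It follows that the inequality of Wu and Verd\'u is the only general relation between information dimension and the compression rate.

\begin{theorem} \label{thm:pairs}
  For all $0\le a\le b\le1$, there is a compactly supported Borel probability measure $\mu$ on $\R$ such that $\dimi(\mu)=a$ and the memoryless source $\mu^\N$ has $\rate(\eps)=b$ for all $0<\eps<1$.
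\end{theorem}

\begin{proof}
  Let $\nu_0$ be Lebesgue measure on $[0,1)$, let $\nu_1$ be the first measure of Example \ref{ex:bursts} translated to $[1,2)$, and let $\delta_2$ be the unit mass at $2$. Set
  \begin{equation*}
    \mu=a\nu_0+(b-a)\nu_1+(1-b)\delta_2.
  \end{equation*}
  The three components lie in different dyadic intervals of generation zero. On each component of positive weight, $\ell_k$ therefore differs by $O(1/k)$ from the corresponding function of that component. Thus $\ell_k$ converges in measure to the indicator function of $[0,1)$, and $\dimi(\mu)=a$. The convergence holds almost everywhere on $[0,1)\cup\{2\}$, and the constant $1$ is a profile of $\nu_1$. Hence the indicator function of $[0,2)$ is a profile of $\mu$, and it dominates every other profile almost everywhere. Theorems \ref{thm:main} and \ref{thm:profile} give $\rate(\eps)=b$.
\end{proof}

\section{Linear encoders}

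Let $\rate^*(\eps)$ be defined like $\rate(\eps)$, but with linear encoders and continuous decoders. Wu and Verd\'u proved that $\rate^*(\eps)\le\rate(\eps)$ for all sources, and that $\rate^*(\eps)$ is the information dimension for memoryless mixtures of discrete and absolutely continuous distributions; see \cite[Theorems 3 and 6]{WuVerdu2012}. The following example shows that Proposition \ref{thm:information} has no counterpart for linear encoders.

\begin{example} \label{ex:linear}
  We construct a measure $\mu$ on a compact set $E\subset[0,1]$, with local dimension one at every point of $E$, such that the linear form
  \begin{equation*}
    f_n(x_1,\ldots,x_n)=\sum_{i=1}^n2^{i-1}x_i
  \end{equation*}
  is injective on $E^n$ for every $n$. By compactness and Tietze's theorem, its inverse then extends to a continuous decoder. The source $\mu^\N$ consequently satisfies
  \begin{equation*}
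    \rate^*(\eps)=0\qquad\text{and}\qquad\dimi(\mu)=\rate(\eps)=1
  \end{equation*}
  for all $0<\eps<1$.

  For each $j\in\N$, reserve the binary positions $j^4+1,\ldots,j^4+j^2$. These ranges are disjoint. Let $E$ consist of the numbers $\sum_k\omega_k2^{-k}$, with $\omega_k\in\{0,1\}$, for which $\omega_{j^4+ja}=\omega_a$ whenever $1\le a\le j$, and all other reserved digits are zero. Each reserved digit is determined by earlier digits, and no such expansion ends in ones. Let $\mu$ be obtained by choosing the unreserved digits as independent fair bits. At most $k^{3/4}$ of the first $k$ positions are reserved, so $1-k^{-1/4}\le\ell_k\le1$ on $E$.

  Let $x_1,\ldots,x_n\in E$ have digits $\omega_{i,a}$, and put $y=f_n(x_1,\ldots,x_n)$ and $w_a=\sum_i2^{i-1}\omega_{i,a}<2^n$. For $j>n$, we have
  \begin{equation*}
    2^{j^4}y\equiv\sum_{a=1}^{j-1}w_a2^{-ja}+\theta2^{-j^2}\pmod1,
  \end{equation*}
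  where the last term collects the positions from $j^4+j^2$ onwards and $0\le\theta\le2(2^n-1)<2^j$. Thus $w_1,\ldots,w_{j-1}$ are the first digits, in base $2^j$, of the fractional part of $2^{j^4}y$. Letting $j\to\infty$, we see that $y$ determines every $w_a$, and hence every digit of every $x_i$.
\end{example}

The construction is related to those of Keleti \cite{Keleti2008} and M\'ath\'e \cite{Mathe2017}, who use sparse sets of scales to obtain sets of full dimension avoiding prescribed linear patterns. For a single random vector, Alberti, B\"olcskei, De Lellis, Koliander, and Riegler \cite{AlbertiEtAl2019} had already shown that fewer linear measurements than the dimension can suffice.

\end{document}
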